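\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\font\cyr=wncyr10
\newcommand{\Sh}{\hbox{\cyr X}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On higher descents for quotients of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p\ge5$ and a primitive $p$-th root of unity $\zeta$, and put
$K=\Q(\zeta)$ and $n=(p-1)/2$. Given integers $a,b,c$ with $0<a,b,a+b<p$
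and $a+b+c=0$, write $F_{a,b,c}$ for the complete non-singular curve
birational to
\[ y^p=x^a(1-x)^b, \]
and $J$ for its Jacobian. The ring $\Z[\zeta]$ acts on $J$ through
$y\mapsto\zeta y$. We put $\la=\zeta-1$ and study the Shafarevich-Tate group
$\Sh$ of $J$ over $K$. Let $q\in\F_p$ be the residue of
$((a^ab^bc^c)^{p-1}-1)/p$. The curve is \emph{tame}, \emph{wild split} or
\emph{wild non-split} according as $-2abcq$ is zero, a non-zero square or a
non-square.

Let $w$ be the place of $K$ over $p$, and take $\pi\in K_w$ with
$\pi^{p-1}=-p$ and $\pi\equiv\zeta-1\pmod{\pi^2}$. The group
$\Delta=\Gal(K/\Q)$ acts on $\pi$ by the Teichm\"uller character $\kappa$.
Put $V=K_w^\times/K_w^{\times p}$. For $2\le i\le p$, the classes in the
$\kappa^i$-eigenspace of $V$ that come from units congruent to $1$ modulo
$\pi^i$ form a line $V(i)$. Let $U\subset K^\times/K^{\times p}$ consist of
the classes whose valuation is divisible by $p$ at every finite place other
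than $w$, and let $G$ be the image of $U$ in $V$.

The first descent on $J$ is due to Faddeev \cite{Fa}. McCallum \cite{Mc}
found non-zero elements of $\Sh[\la]$ by computing the Cassels-Tate pairing
with rigid analysis. McCallum and Tzermias \cite{MT} carried the method two
steps further, and stated a freeness theorem and a non-triviality theorem.
We prove the first of these in full.

\begin{theorem}[\cite{MT}]\label{free}
Assume one of the following:
\begin{enumerate}
\item[(a)] $F_{a,b,c}$ is wild split and $p\equiv3\pmod4$;
\item[(b)] $F_{a,b,c}$ is tame or wild non-split, and $G$ does not contain
both $V(n+1)$ and $V(n+2)$.
\end{enumerate}
Then $\Sh[\la^3]$ is free over $\Z[\zeta]/(\la^3)$.
\end{theorem}

The second says that $\Sh[\la^3]\ne0$ if $p\ge19$ is regular,
$p\equiv3\pmod4$, the curve is tame or wild non-split, and
$q^3+abcB_{p-3}\ne0$ in $\F_p$. What we prove is the following.

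\begin{theorem}\label{nontrivial}
Let $p\ge11$ be regular, with $p\equiv3\pmod4$. There are a class
$\eta\in U$ and a constant $C_p\in\F_p$, depending only on $p$, with the
following property. If $F_{a,b,c}$ is tame or wild non-split, then $\eta$
lies in the $\la$-Selmer group, and its image in $\Sh[\la]$ belongs to
$\la^3\Sh$ if and only if $q^3=C_p\,abc$. Consequently, if
\[ q^3-C_p\,abc\ne0, \]
then $\Sh[\la^3]$ is non-zero and free over $\Z[\zeta]/(\la^3)$, and
$|\Sh[p^\infty]|\ge p^3$.
\end{theorem}

\noindent\textbf{This falls short of the published statement in one
respect.} Both statements exclude a single value of $q^3/abc$. Ours is $C_p$,
given by the Hilbert symbols in \eqref{Cp}, and theirs is $-B_{p-3}$. We do
not prove that the two agree, so the published statement is not proved here
for triples with $q^3=C_p\,abc$. In Section~\ref{constant} we explain why the
argument of \cite{MT} does not settle those triples either, and show that the
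two constants differ for $p=11$.

We lift Selmer classes directly and never use the Cassels-Tate pairing.
Theorem~\ref{free} then follows from the first descent by a count of
eigenvalues, with no local analysis. For Theorem~\ref{nontrivial}, the
affinoid estimates and determinants of \cite{MT} are replaced by the
Cayley-Hamilton theorem, and the study of units in $K(J[\la^4])$ by one
Hilbert symbol. The descent maps, the eigenspaces, the class $\eta$, the disc
of Section~\ref{local} and the idea of comparing $df/f$ with a holomorphic
differential modulo $p$ all come from \cite{Mc} and \cite{MT}. So does the
use of local duality in Lemma~\ref{isotropy}. No result of \cite{MT} is
assumed.

\section{Formulas for the descent maps}\label{descent}

Write $M^{(i)}$ for the $\kappa^i$-eigenspace of an $\F_p[\Delta]$-module
$M$, and $V[i]=\bigoplus_{j\ge i}V(j)$ for the image of $1+\pi^i\cO_{K_w}$
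in $V$. We have $V^{(i)}=V(i)$ for $2\le i\le p-2$. The Hilbert symbol is a
perfect pairing on $V$, under which $V^{(i)}\perp V^{(j)}$ unless
$i+j\equiv1\pmod{p-1}$. It pairs $V(p-1)$ non-trivially with $\zeta$, and
$V(p)$ non-trivially with $p$. We recall three facts.
\begin{enumerate}
\item[(A)] $G=G^\perp$, by Poitou-Tate duality \cite[I.4.10]{Mi}. Hence for
$2\le j\le p-2$ exactly one of $V(j)$ and $V(p-j)$ lies in $G$.
\item[(B)] If $j$ is even, $2\le j\le p-3$ and $p\nmid B_j$, then $V(j)$ is
spanned by a cyclotomic unit in $U^{(j)}$ \cite[Ch.~8]{Wa}.
\item[(C)] $J[\la^3]\subset J(K)$ \cite{Gr}.
\end{enumerate}

The element $\pi\in\Z_p[\zeta]$ acts on every $\Z[\zeta]$-module killed by
$p$, and we write $[\pi]$ for this operator. It is a unit multiple of $\la$.
It raises the index of eigenspaces by one, and its adjoint for the Weil
pairing $e_p$ is $-[\pi]$. Let $P_1\in J(\Q)$ be the class of
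$(0,0)-\infty$, which generates $J[\la]$. Choose $P_2,P_3,P_4$ with
$-[\pi]P_k=P_{k-1}$ and, using (C), with $P_k\in J[\la^3]^{(1-k)}$ for
$k\le3$. Put $L=K(P_4)$.

For $r\le4$ let $M_r=\Hom(J[\la^r],\mu_p)$. The Weil pairing gives
$M_r\cong J[p]/\la^r\cong J[\la^r]$. Put $A=J(K_w)/pJ(K_w)$. The Kummer map
\[ \delta_r:A\longrightarrow H^1(K_w,M_r) \]
is $\Delta$-equivariant and has kernel $[\pi]^rA$. Evaluating cocycles at
$P_k$ gives maps $\iota_k:A\to V$ for $k\le3$ and
$\iota_4:A\to L_w^\times/L_w^{\times p}$. With the appropriate sign for
$e_p$, the map $\iota_k$ is evaluation on divisors of a function $f_k$ whose
divisor is $p$ times a representative of $P_k$ \cite[Lemma 2.2]{Mc}. We take
$f_1=x$. For $r\le3$ we have $\delta_r=(\iota_1,\dots,\iota_r)$. The choice
of the $P_k$ gives, with $\iota_0=1$,
\begin{equation}\label{shift}
\iota_k\circ[\pi]=\iota_{k-1}\quad(k\le4),\qquad
\iota_k(A^{(i)})\subset V^{(i+1-k)}\quad(k\le3).
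\end{equation}
Faddeev's theorem \cite{Fa} describes $W=\iota_1(A)$:
\begin{equation}\label{faddeev}
W=\begin{cases}V(n)\oplus V[n+2]&\text{in the wild split case,}\\
V[n+1]&\text{otherwise.}\end{cases}
\end{equation}
In either case $W=W^\perp$.

Let $\cG$ be the Galois group of the maximal extension of $K$ unramified
outside $p$, so that $H^1(\cG,\mu_p)=U$. Since $J$ has good reduction outside
$p$, the $\la^r$-Selmer group is
\[ S_r=\{s\in H^1(\cG,M_r): s_w\in\delta_r(A)\}. \]
For $r\le3$ its elements are tuples $(s_1,\dots,s_r)\in U^r$.

\begin{lemma}\label{isotropy}
In the tame and wild non-split cases, $\iota_2$ is trivial on $A^{(n+1)}$.
\end{lemma}

\begin{proof}
Since $p-3$ is even, $e_p(P,[\pi]^{p-3}Q)$ is a non-zero alternating form on
$J[p]/\la^2\cong M_2$. It is therefore a non-zero multiple of the determinant
in the coordinates $P_1,P_2$. For $D\in A$, the classes of $D$ and
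$[\pi]^{p-3}D$ in $H^1(K_w,J[p])$ are orthogonal by Tate duality. Thus
$2\,\iota_1(D)\cup\iota_2(D)=0$. On $A^{(n+1)}$ the maps $\iota_1,\iota_2$
take values in the dual lines $V(n+1),V(n)$. So we have two linear forms
whose product vanishes identically, and the first is non-zero by
\eqref{faddeev}.
\end{proof}

\section{The local approximation}\label{local}

This section is needed only for Theorem~\ref{nontrivial}, and in it $p\ge11$
is regular. We normalize the valuation by $v(\pi)=1$, and write $\m$ for the
elements of positive valuation in $\overline{K_w}$. Congruences between power
series are coefficientwise.

The eigenvalues of $\zeta$ on the holomorphic differentials of $F_{a,b,c}$
are the $\zeta^h$ with $h$ in
\[ H=\{0<h<p:\ \{ha/p\}+\{hb/p\}+\{hc/p\}=1\}, \]
where braces denote fractional parts. Define elements of $\F_p$ by
\[ \tau_k=\sum_{h\in H}h^{-k},\qquad
\sum_{k\ge0}\gamma_kZ^k=\prod_{h\in H}(1-Z/h)^{-1}. \]
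We lift them to integers when necessary.

\begin{lemma}\label{sums}
We have $\tau_1=q$, $\tau_3=abcB_{p-3}\neq0$ and
$\gamma_3-\gamma_1\gamma_2=(\tau_3-q^3)/3$.
\end{lemma}

\begin{proof}
The indicator function of $H$ is
$2+\lfloor ha/p\rfloor+\lfloor hb/p\rfloor+\lfloor hc/p\rfloor$. For an
integer $m$ prime to $p$, the congruences of Lerch and Voronoi read
\[ \sum_{h=1}^{p-1}\frac{\lfloor hm/p\rfloor}{h}\equiv\frac{m^p-m}p,\qquad
\sum_{h=1}^{p-1}\frac{\lfloor hm/p\rfloor}{h^3}\equiv\frac{m^3-m}3B_{p-3}
\pmod p. \]
Summing over $m=a,b,c$ gives $\tau_1$ and $\tau_3$. Also $\tau_2=0$, because
$H$ represents $\F_p^\times/\pm1$. Newton's identities now give $\gamma_1=q$,
$\gamma_2=q^2/2$ and $\gamma_3=q^3/6+\tau_3/3$.
\end{proof}

\begin{lemma}\label{theta}
There is a character $\theta:\cG\to\F_p$ of conductor $\la^4$, depending only
on $p$, such that $gP_4=P_4+\tau_3\theta(g)P_1$ for all $g\in\cG$.
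\end{lemma}

\begin{proof}
By (C), the formula defines a character $\theta$. Let $\alpha\in\Z[\zeta]$
satisfy $\alpha\equiv1+z\pi^3\pmod{\pi^4}$. By the theory of complex
multiplication \cite{We}, the Artin symbol of $(\alpha)$ acts on the Tate
module as a root of unity times $\prod_{h\in H}\sigma_h^{-1}(\alpha)$, where
$\sigma_h\zeta=\zeta^h$. The product is $1+z\tau_3\pi^3$ modulo $\pi^4$. By
(C) the root of unity is $1$ modulo $\la^3$, so it equals $1$. Hence
$\theta((\alpha))=-z$, and $\theta$ has conductor $\la^4$.

The characters attached to two triples thus differ by a character of the ray
class group modulo $\la^3$. That group has order prime to $p$: the class
number does, and $\zeta$ together with the unit given by (B) for $j=2$
generates the principal units modulo $\la^3$.
\end{proof}

So $L$ depends only on $p$, and $L_w/K_w$ is cyclic of degree $p$ with
ramification break $3$. Let $\sigma$ be the generator of its Galois group
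with $\theta(\sigma)=1$.

We next construct a disc on the curve. Let $E$ be the unramified quadratic
extension of $K_w$. The polynomial $\phi(x)=x^a(1-x)^b$ has a critical point
at $x_0=-a/c$, where
\[ \phi(x_0+\pi^ns)\equiv\phi(x_0)\Bigl(1-\frac{c^3}{2ab}\,ps^2\Bigr)
\pmod{\pi^{3n}}. \]
As $\phi(x_0)\in\Z_p^\times$, we can choose $s\in\cO_E$ so that the right
side is congruent to an element of $\mu_{p-1}$. Since $3n>p$, the point
$x_1=x_0+\pi^ns$ then has $\phi(x_1)=y_1^p$ with $y_1\in E$. Substitute
\[ x=x_1(1+\pi^{n+1}T),\qquad y=y_1(1+\pi t) \]
in the equation of the curve and divide by $y_1^p\pi^p$. Because
$\phi'(x_1)\equiv0\pmod{\pi^n}$, the result is an equation over $\cO_E$ whose
reduction has the form $t^p-t=mT$, possibly with $m=0$. After inverting
$x(1-x)$ it defines a smooth $\cO_E$-scheme $\cY$. The special fibre of $\cY$
is a union of affine lines, and $T$ is a parameter along the section
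$o=(0,0)$.

Extend scalars to $EL_w$ when $k=4$. The local ring of $\cY$ at the closed
point of $o$ is regular, hence factorial. After multiplying $f_k$ by a
constant and a $p$-th power, we may therefore assume that it is a unit there
with $f_k(o)=1$. We regard it as an integral power series in $T$. Thus
$f_1=1+\pi^{n+1}T$, and Lemma~\ref{theta} gives
\begin{equation}\label{galois}
\sigma f_4=f_4\,f_1^{\tau_3}\,\psi^p
\end{equation}
for an integral power series $\psi$ with constant term $1$.

\begin{proposition}\label{approx}
For $1\le k\le4$ we have
$f_k'/f_k\equiv\gamma_{k-1}\pi^{n+2-k}\pmod{\pi^{n+2-k}\m}$.
\end{proposition}

\begin{proof}
Having complex multiplication, $J$ extends to an abelian scheme $\cJ$ over
the integers of a finite extension of $EL_w$ \cite{ST}. Let $\Omega$ be its
module of invariant differentials. We use the usual Hodge-Tate map. The point
$P_k$ defines a line bundle on $\cJ$ with trivial $p$-th power. Local
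generators of the bundle give units $f$ whose ratios on overlaps are $p$-th
powers of units. The forms $df/f$ therefore glue modulo $p$, to the class of
some $\omega_k\in\Omega$. By functoriality,
$[\pi]^*\omega_k\equiv\omega_{k-1}\pmod p$, where $\omega_0=0$.

Lift the elements of $H$ to $\mu_{p-1}$, and let $e_i$ be the elementary
symmetric functions of their inverses. By the Cayley-Hamilton theorem,
$\prod_{h\in H}([\pi]^*-h\pi)$ kills $\Omega/p\Omega$. Applying it to
$\omega_k$ gives
\begin{equation}\label{CH}
\sum_{i=0}^{k-1}(-1)^ie_i\pi^{n-i}\omega_{k-i}\in p\Omega.
\end{equation}
By the N\'eron property, the Abel-Jacobi map based at $o$ extends to
$j:\cY\to\cJ$. With the appropriate sign for the polarization,
$j^*\omega_k\equiv df_k/f_k\pmod p$. Moreover $j^*\Omega\equiv0\pmod\m$,
because a map from an affine line to an abelian variety is constant. Pull
back \eqref{CH}, note that $n-i>0$, and divide by $\pi^n$. This gives
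\[ \sum_{i=0}^{k-1}(-1)^ie_i\pi^{-i}\,\frac{f_{k-i}'}{f_{k-i}}\equiv0
\pmod{\pi^n\m}. \]
The proposition is clear for $k=1$. It follows by induction for $k=2,3,4$,
since $\sum_i(-1)^ie_i\gamma_{l-i}=0$ in $\F_p$ for $l\ge1$.
\end{proof}

\begin{corollary}\label{points}
For each $u\in1+\pi^{n+2}\cO_{K_w}$ there is $D(u)\in A$ whose images under
$\iota_1,\dots,\iota_4$ have representatives $u_1=u$, $u_2,u_3\in K_w$ and
$u_4\in L_w$ with
\[ u_k\equiv1+\gamma_{k-1}\pi^{1-k}(u-1)\pmod{\pi^{1-k}(u-1)\m},\qquad
\frac{\sigma u_4}{u_4}\equiv u^{\tau_3}\pmod{\pi^p}. \]
\end{corollary}

\begin{proof}
Put $T_0=(u-1)/\pi^{n+1}$, so that $v(T_0)\ge1$. Let $Q$ be the $E$-point
with parameter $T_0$ in the residue disc of $o$. Take
$D(u)=\frac12\Tr_{E/K_w}(Q-o)$, and let $u_k$ be the square root, congruent
to $1$, of the quadratic norm of $f_k(T_0)$. By Proposition~\ref{approx}, the
coefficients of $T,\dots,T^{p-1}$ in $f_k$ are divisible by $\pi^{n+2-k}$,
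and the first is congruent to $\gamma_{k-1}\pi^{n+2-k}$. The remaining terms
of $f_k(T_0)$ are divisible by $T_0^p$. This gives the first congruence. The
second follows from \eqref{galois}, as $\psi(T_0)^p\equiv1\pmod{\pi^p}$.
\end{proof}

\section{Computation of the obstructions}\label{obstruction}

The first result uses only Section~\ref{descent}.

\begin{proposition}\label{lift3}
Under the hypotheses of Theorem~\ref{free}, $S_3\to S_1$ is surjective.
\end{proposition}

\begin{proof}
Put $R=G\cap W$, so that $R^\perp=GW$. Since $R$ is orthogonal to $\zeta$ and
to $p$, it is the sum of the lines $V(j)$ for $j$ in a set
$I\subset[2,p-2]$. In case (b), $I\subset[n+1,p-2]$, and $I$ does not contain
both $n+1$ and $n+2$. In case (a), the classical congruence
$B_{n+1}\equiv-\frac12h(\Q(\sqrt{-p}))\pmod p$ shows that $p\nmid B_{n+1}$,
the class number being less than $p$. So $V(n)\not\subset G$ by (A) and (B),
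and $I\subset[n+2,p-2]$.

It suffices to lift an eigenvector $s\in S_1$. If $s_w=1$, then $(s,1,1)$ is
a lift. Otherwise $s_w$ spans $V(i)$ for some $i\in I$. Take any
$D\in A^{(i)}$ with $\iota_1(D)=s_w$, and let $k=2$ or $3$. By \eqref{shift},
$\iota_k(D)$ can pair non-trivially with $V(j)$, for $j\in I$, only if
$i+j=p-1+k$. For $k=3$ this means $\{i,j\}=\{n+1,n+2\}$, which is excluded.
For $k=2$ it means $i=j=n+1$, and then $\iota_2(D)=1$ by
Lemma~\ref{isotropy}. Hence $\iota_2(D)$ and $\iota_3(D)$ lie in $GW$.

Subtracting an element of $[\pi]A^{(i-1)}$ from $D$, we arrange that
$\iota_2(D)\in G$. The new $D$ still has $\iota_3(D)\in GW$, so by
subtracting an element of $[\pi]^2A^{(i-2)}$ we also get $\iota_3(D)\in G$.
Preimages $s_2,s_3\in U$ of these two classes give $(s,s_2,s_3)\in S_3$.
\end{proof}

For the rest of the section, assume the hypotheses of
Theorem~\ref{nontrivial}. By (A) and (B), $G$ contains $V(n+1)$ and $V(n+3)$,
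but not $V(n+2)$. We make four choices, all independent of the triple.

First, take $\eta\in U^{(n+3)}$ with $\eta_w$ represented by a unit
$u\equiv1+\pi^{n+3}\pmod{\pi^{n+4}}$. By \eqref{faddeev}, $\eta\in S_1$.

Second, take $\eta'\in1+\pi^{n+1}\cO_{K_w}$ spanning $V(n+1)$, scaled so that
$(1+\pi^n,\eta')=\zeta$. By \cite[V, \S3]{Se}, the norm from $L_w$ maps the
units of level $3+p(l-3)$ onto the units of level $l$, for $l>3$. So $\eta'$
is the norm of a unit $\beta\in L_w$ of level at least $p(n-2)+3$. Define
\[ \Lambda:L_w^\times/L_w^{\times p}\to\F_p,\qquad
\zeta^{\Lambda(z)}=(z,\beta)_{L_w}. \]
For $z\in K_w^\times$ this symbol equals $(z,\eta')_{K_w}$. Thus $\Lambda$
kills $G$, and it kills every eigenspace of $V$ except $V(n)$, on which it is
injective. In $L_w$, units whose levels add up to more than $p^2$ have
trivial Hilbert symbol. Hence
\begin{equation}\label{kill}
\Lambda(z)=0\quad\text{if}\quad v(z-1)>n+3-3/p.
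\end{equation}

Third, every $z\in L_w$ is a sum $z_0+z_1$, where $z_0\in K_w$ and either
$z_1=0$ or $v(z_1)\notin\Z$. As the break is $3$,
\begin{equation}\label{break}
v(\sigma z-z)=v(z_1)+3/p.
\end{equation}
In particular we can take $\xi\in L_w$ with $v(\xi)=n+3-3/p$ and
$\sigma\xi-\xi\equiv\pi^{n+3}\pmod{\pi^{n+3}\m}$.

Fourth, $H^2(\cG,\mu_p)=0$, because $p$ is regular and $w$ is the only place
over $p$. Writing $\mu_p$ additively, take a cochain $\varphi:\cG\to\mu_p$
with
\[ \varphi(gh)=\varphi(g)+\varphi(h)-\theta(g)\eta(h). \]
Over $L$ it becomes a homomorphism, the Kummer character of some
$\epsilon\in L^\times/L^{\times p}$. We set
\begin{equation}\label{Cp}
C_p=B_{p-3}\bigl(1+3\Lambda(1+\xi)-3\Lambda(\epsilon)\bigr).
\end{equation}

\begin{proposition}\label{formula}
If $D\in A$ satisfies $\iota_1(D)=\eta_w$ and $\iota_2(D)=1$, then
\begin{equation}\label{main}
\Lambda(\epsilon^{\tau_3})-\Lambda(\iota_4(D))=\tfrac13(q^3-C_p\,abc).
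\end{equation}
\end{proposition}

\begin{proof}
Apply Corollary~\ref{points} to $u$. The unit $z=u_4(1+\xi)^{-\tau_3}$ has
$v(\sigma z-z)>n+3$. By \eqref{break} it is the product of an element
$z_0\in K_w$ and a unit to which \eqref{kill} applies. Since
$z_0\equiv1+\gamma_3\pi^n\pmod{\pi^{n+1}}$, we get
\[ \Lambda(u_4)=\gamma_3+\tau_3\Lambda(1+\xi). \]

Next, $u_2\equiv1+\gamma_1\pi^{n+2}\pmod{\pi^{n+3}}$, so the corollary
applies to $u_2$ as well. It gives $\Lambda(\iota_3(D(u_2)))=\gamma_1\gamma_2$.
By \eqref{shift}, the element $D_0=D(u)-[\pi]D(u_2)$ has
$\iota_1(D_0)=\eta_w$, $\iota_2(D_0)=1$ and
\[ \Lambda(\iota_4(D_0))=\gamma_3-\gamma_1\gamma_2+\tau_3\Lambda(1+\xi). \]

Finally, $D-D_0=[\pi]^2D'$ for some $D'\in A$. Only the component of $D'$ in
$A^{(n+1)}$ can contribute to $\Lambda(\iota_2(D'))$, so this vanishes by
Lemma~\ref{isotropy}. Thus $\Lambda(\iota_4(D))=\Lambda(\iota_4(D_0))$, and
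Lemma~\ref{sums} gives \eqref{main}.
\end{proof}

\begin{proposition}\label{lift4}
The class $\eta$ lifts to $S_4$ if and only if $q^3=C_p\,abc$.
\end{proposition}

\begin{proof}
A cocycle $\cG\to M_4$ is determined by its values $s_1,\dots,s_4$ at
$P_1,\dots,P_4$. By Lemma~\ref{theta}, the cocycle condition says that
$s_1,s_2,s_3$ are homomorphisms and that
\[ s_4(gh)=s_4(g)+s_4(h)-\tau_3\theta(g)s_1(h). \]
So the lifts of $\eta$ are the quadruples with $s_1=\eta$ and with $s_2$,
$s_3$ and $s_4-\tau_3\varphi$ in $U$. For each of them, the restriction of
$s_4$ to $L_w$ has $\Lambda(s_4)=\Lambda(\epsilon^{\tau_3})$.

We need only consider lifts $s$ in the $\kappa^{n+3}$-eigenspace, and these
exist by projection. For such a lift, $s_{2,w}\in G\cap V(n+2)=1$. If
$s\in S_4$, say $s_w=\delta_4(D)$, then Proposition~\ref{formula} applies to
$D$ and the left side of \eqref{main} is zero.

Conversely, suppose $q^3=C_p\,abc$, and take any such $s$. Let $D$ be the
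projection to $A^{(n+3)}$ of the element $D_0$ above. Both $\iota_3(D)$ and
$s_{3,w}$ lie in $V(n+1)\subset W$. After adding an element of
$[\pi]^2A^{(n+1)}$ to $D$, we may assume that they are equal. Then
$s_w-\delta_4(D)$ comes from the cohomology of
$\ker(M_4\to M_3)=\mu_p\otimes\kappa^3$, and so from a class $z\in V(n)$. By
\eqref{main}, $\Lambda(z)=0$. Hence $z=1$ and $s\in S_4$.
\end{proof}

\section{Shafarevich-Tate groups}

The map $S_r\to\Sh[\la^r]$ is surjective with kernel $J(K)/\la^rJ(K)$, and
$S_r\to S_1$ induces multiplication by $\la^{r-1}$ on $\Sh$. So a class in
$S_1$ lifts to $S_r$ exactly when its image lies in $\la^{r-1}\Sh[\la^r]$.

\begin{proof}[Proof of Theorem~\ref{free}]
Proposition~\ref{lift3} gives $\Sh[\la]=\la^2\Sh[\la^3]$. Therefore the
finite module $\Sh[\la^3]$ has no cyclic summand of length $1$ or $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nontrivial}]
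The criterion is Proposition~\ref{lift4}. If $q^3\ne C_p\,abc$, the image of
$\eta$ in $\Sh[\la]$ is in particular non-zero. Since
$V(n+2)\not\subset G$, case (b) of Theorem~\ref{free} gives the rest.
\end{proof}

\section{The constant $C_p$}\label{constant}

Up to normalization, the left side of \eqref{main} is the value of the
Cassels-Tate pairing considered in \cite[\S4]{MT}. Our $\epsilon^{\tau_3}$
plays the part of the global term $N'\epsilon$ there. That term is not
evaluated in \cite{MT}. Instead the triple is replaced by $(ta,tb,tc)$, which
gives an isomorphic curve, and it is argued that the local term varies with
$t$ and so cannot always cancel the global one.

However, the operator $N'$ is built from the generator of $\Gal(L/K)$ that
sends $P_4$ to $P_4+P_1$. By Lemma~\ref{theta} this generator depends on
$abc$, and therefore so does the global term. Rescaling the triple multiplies
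\emph{both} terms on the left of \eqref{main} by $t^3$, and gives no
information about their difference. There is also a discrepancy in the local
term: the congruences behind Lemma~\ref{sums} evaluate power sums, whereas in
\cite[\S3]{MT} they are substituted into an identity for elementary symmetric
functions.

For $p=11$, which is outside the range claimed in \cite{MT}, the constant can
be read off. Here $U^{(n+3)}=U^{(-2)}$ is a line. It contains the image of
the rational point $P_3$, and that image is non-trivial because
$P_4\notin J(K)$. So $\eta$ comes from $J(K)$ and lifts to $S_4$. The triple
$(1,2,-3)$ has $q=-1$ and is wild non-split, so Proposition~\ref{lift4} gives
\[ C_{11}=\frac{(-1)^3}{-6}=2,\qquad\text{whereas}\qquad -B_8=7
\quad\text{in }\F_{11}. \]

For $p=19$, the triples $(1,1,-2)$, $(1,2,-3)$ and $(7,1,-8)$ are tame or
wild non-split, with $q^3/abc=13$, $2$ and $0$. Theorem~\ref{nontrivial} thus
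gives $\Sh[\la^3]\ne0$ for at least two of the three, whatever the value of
$C_{19}$. The application to $F_{7,1,-8}$ in \cite{MT} requires $C_{19}\ne0$,
which we have not proved.

\begin{thebibliography}{MT}
\bibitem[Fa]{Fa} D. K. Faddeev, \emph{Invariants of divisor classes for the
curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field}, Trudy Mat. Inst.
Steklov. \textbf{64} (1961), 284--293.
\bibitem[Gr]{Gr} R. Greenberg, \emph{On the Jacobian variety of some
algebraic curves}, Compositio Math. \textbf{42} (1981), 345--359.
\bibitem[Mc]{Mc} W. G. McCallum, \emph{On the Shafarevich-Tate group of the
Jacobian of a quotient of the Fermat curve}, Invent. Math. \textbf{93}
(1988), 637--666.
\bibitem[MT]{MT} W. G. McCallum and P. Tzermias, \emph{On Shafarevich-Tate
groups and the arithmetic of Fermat curves}, Number Theory and Algebraic
Geometry, London Math. Soc. Lecture Note Ser. 303; arXiv:math/0210483.
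\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic Duality Theorems}, Academic
Press, 1986.
\bibitem[Se]{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. \textbf{88} (1968), 492--517.
\bibitem[Wa]{Wa} L. C. Washington, \emph{Introduction to Cyclotomic Fields},
2nd ed., Springer, 1997.
\bibitem[We]{We} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''},
Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.
\end{thebibliography}
\end{document}
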